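\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lrg}{\mathsf{Big}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Dih}{\mathsf{Dih}}
\newcommand{\Exo}{\mathsf{Exo}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Large-type Artin groups up to elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two large-type Artin groups with connected presentation graphs have the same first-order theory only if they are isomorphic. The proof recognises standard generators and dihedral parabolic subgroups by first-order properties of centralisers, and rebuilds the Coxeter group from them.

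More generally, if an arbitrary Artin group is elementarily equivalent to one of large type, or to a two-dimensional one of hyperbolic type, then the two presentation graphs are twist-equivalent once isolated vertices and leaves labelled~$2$ are discarded.
\end{abstract}

\maketitle

\section{Introduction}

Two groups are \textbf{elementarily equivalent}, written $G\equiv H$, if they satisfy the same first-order sentences in the language of groups. This relation can be much coarser than isomorphism. By the solution to Tarski's problem \cite{KM,Sel06}, all non-abelian free groups are elementarily equivalent, so a first-order theory need not even record the number of generators. Free groups are the Artin groups whose presentation graphs have no edges, and one may ask what happens when relations are added:

\begin{Question}
Which Artin groups are elementarily equivalent?
\end{Question}

We answer this question for Artin groups of \textbf{large type} (all labels are at least~$3$) with connected presentation graph. In this case nothing like Tarski's phenomenon occurs:

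\begin{thmA}
Let $\Gamma$ and $\Lambda$ be large-type presentation graphs without isolated vertices. The following are equivalent:
\begin{enumerate}
\item $A_\Gamma$ and $A_\Lambda$ are elementarily equivalent;
\item $A_\Gamma$ and $A_\Lambda$ are isomorphic;
\item $\Gamma$ and $\Lambda$ are twist-equivalent.
\end{enumerate}
\end{thmA}

The equivalence of (2) and (3) is a theorem of Vaskou \cite{Vas-iso}, and Martin--Vaskou showed that being of large type is an isomorphism invariant among all Artin groups \cite{MV}. What is new here is that (1) suffices. Previous work on the above question concerns other families. Kabiraj--Prathamesh--Vyas distinguished the groups within each infinite family of irreducible spherical type \cite{KPV}. Cassella--Paolini--Paolini extended this to all spherical-type Artin groups, and distinguished $\widetilde A_n$, for $n\geq4$, from the other irreducible simply laced affine types \cite{CPP}. They also reduced the model theory of many Artin groups to that of their irreducible factors, which does not help for the groups of Theorem~A as these are already irreducible. For right-angled Artin groups, Casals-Ruiz--Kazachkov--de la Nuez Gonz\'alez showed that a certain core of the graph is an invariant of the theory \cite{CKN}. To our knowledge, no classification was available in large type beyond the dihedral groups.

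Theorem~A follows from a statement in which one graph is allowed some labels~$2$ and the other is arbitrary. Give an edge labelled $m$ the \textbf{length} $1-1/m$. We call $\Gamma$ \textbf{tame} if every cycle of $\Gamma$ that contains a label $2$ has length greater than~$2$. This holds in large type. It also holds for two-dimensional Artin groups of hyperbolic type, where every cycle has length greater than $2$. The \textbf{core} $\Gamma^\circ$ is obtained from $\Gamma$ by deleting the edges labelled $2$ that contain a vertex of valence $1$, and then deleting all isolated vertices.

\begin{thmB}
Let $\Gamma$ be a tame presentation graph, and let $\Lambda$ be any presentation graph with $A_\Lambda\equiv A_\Gamma$. Then $\Lambda$ is tame, and the cores $\Gamma^\circ$ and $\Lambda^\circ$ are twist-equivalent. In particular, if both graphs are equal to their cores, then $A_\Gamma\cong A_\Lambda$.
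\end{thmB}

Passing to cores is necessary, since $F_2\equiv F_3$ and $\Z\times F_2\equiv\Z\times F_3$. Some hypothesis on cycles is necessary too, since $F_2\times F_2\equiv F_2\times F_3$. Theorem~B gives a first-order counterpart to the main result of \cite{MV}. Combined with Sela's work on free products \cite{Sel10}, it also classifies large-type Artin groups with disconnected graphs:

\begin{corC}
Let $\Gamma$ be a large-type presentation graph.
\begin{enumerate}
\item If $A_\Lambda$ is any Artin group with $A_\Lambda\equiv A_\Gamma$, then every edge of $\Lambda$ labelled $2$ contains a vertex of valence $1$.
\item If $\Lambda$ is of large type and both graphs are disconnected, then $A_\Gamma\equiv A_\Lambda$ if and only if $\Gamma^\circ$ and $\Lambda^\circ$ are twist-equivalent.
\end{enumerate}
\end{corC}

Our starting point is the idea of \cite{MV} that standard generators can be recognised from their centralisers. We express this by first-order formulas, and do the same for dihedral parabolic subgroups, using torsion in central quotients as in \cite{CPP}. An elementary equivalence then lets us copy each presentation graph into the Deligne complex of the other group. The difficulty is that these copies do not come from an isomorphism, and are not inverse to each other. We overcome it by filtering the cycles of the graphs by length. A curvature estimate and a counting argument show that enough cycles are copied into single chambers, and the Hopf property of Coxeter groups then turns the two copies into an isomorphism.

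The use of cycles of standard trees goes back to Crisp \cite{Cri}, and was developed in \cite{Vas-aut,BMV,HOV}. Lengths of cycles were studied as isomorphism invariants by Sartori \cite{Sar}. The final passage through Coxeter groups follows \cite{Vas-iso}. It relies on the twist theorem of M\"uhlherr--Weidmann \cite{MW} in large type, and on that of Fioravanti \cite{Fio} in general.

Section~\ref{sec:background} collects the results we need. Section~\ref{sec:formulas} constructs the formulas, Section~\ref{sec:polygons} studies polygons of standard trees, and Section~\ref{sec:proof} proves the results stated above.

\section{Background on Artin groups and Deligne complexes}\label{sec:background}

This section fixes notation and states the results from the literature that are used later.

\topic{Artin groups and twists.}
A \textbf{presentation graph} $\Gamma$ is a finite simplicial graph in which each edge $e=\{a,b\}$ carries a label $m_e\geq2$. The \textbf{Artin group} $A_\Gamma$ is generated by the vertices, with one relation $aba\cdots=bab\cdots$ for each edge $e=\{a,b\}$, both sides having $m_e$ letters. Adding the relations $a^2=1$ gives the \textbf{Coxeter group} $W_\Gamma$, and we write $h\mapsto\bar h$ for the quotient map. For induced subgraphs $B,B'$, the groups $A_B$ and $W_B$ embed in $A_\Gamma$ and $W_\Gamma$, and $A_B\cap A_{B'}=A_{B\cap B'}$ \cite{vdL}. A subgraph $B$ is \textbf{spherical} if $W_B$ is finite.

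By a \textbf{generator} we mean any conjugate of a vertex. The \textbf{height} is the homomorphism $A_\Gamma\to\Z$ sending every vertex to $1$. Two vertices are conjugate in $W_\Gamma$ exactly when they are joined by a path of odd-labelled edges. The resulting classes of vertices are the \textbf{odd components}.

Cycles in graphs are always embedded, and $\ell(c)$ denotes the length of a cycle or walk $c$, as defined in the introduction. We call $\Gamma$ \textbf{two-dimensional} if it has no spherical triangle, allowing graphs without edges. Equivalently, every cycle has length at least $2$. The cycles of length exactly $2$ have labels $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ or $(2,2,2,2)$. Thus $\Gamma$ is tame if and only if it is two-dimensional and the last three do not occur.

Suppose that the vertex set of $\Gamma$ is partitioned as $X\sqcup J\sqcup J^\perp\sqcup Y$. Here $J$ is irreducible and spherical with longest element $w_J$, the set $J^\perp$ consists of the other vertices commuting with $J$, and no edge joins $X$ to $Y$. Replacing $Y$ by $w_JYw_J$ gives a new Coxeter generating set of $W_\Gamma$, whose presentation graph is called a \textbf{twist} of $\Gamma$. Twists generate the relation of \textbf{twist-equivalence}. They preserve the labels and the number of connected components.

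\begin{thm}\label{thm:twist}
Let $\Gamma,\Lambda$ be presentation graphs.
\begin{enumerate}
\item \cite{BMMN} If $\Gamma$ and $\Lambda$ are twist-equivalent, then $A_\Gamma\cong A_\Lambda$.
\item \cite[Theorem~A]{Fio} If an isomorphism $W_\Gamma\to W_\Lambda$ sends each vertex to a conjugate of a vertex and each edge $\{a,b\}$ to a conjugate of an edge, then $\Gamma$ and $\Lambda$ are twist-equivalent.
\end{enumerate}
\end{thm}

For large-type graphs, part (2) is due to M\"uhlherr--Weidmann \cite{MW}.

We also use a classical homomorphism. Let $\mathcal R$ be the set of reflections of $W_\Gamma$, and let $W_\Gamma$ act by conjugation on the basis $(\epsilon_r)$ of $\Z[\mathcal R]$. The assignment $a\mapsto(\epsilon_a,a)$ defines a homomorphism $A_\Gamma\to\Z[\mathcal R]\rtimes W_\Gamma$, because both sides of the relation of an edge $e$ have as first coordinate the sum of the $\epsilon_r$ with $r\in W_e$. It restricts to a homomorphism $\nu\colon\ker(A_\Gamma\to W_\Gamma)\to\Z[\mathcal R]$. For $J$ spherical, the positive lift $\Delta_J$ of $w_J$ has central square in $A_J$ \cite{BS}. For a generator $x$ and a spherical $J$ we have
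\begin{equation}\label{eq:nu}
\nu(x^2)=2\epsilon_{\bar x},\qquad \nu(\Delta_J^2)=2\sum_{r\in\mathcal R\cap W_J}\epsilon_r .
\end{equation}

\topic{Deligne complexes and standard trees.}
Let $\Gamma$ be two-dimensional. The \textbf{Deligne complex} $D_\Gamma$ is the geometric realisation of the poset of left cosets of the subgroups $\{1\}$, $\langle a\rangle$ and $A_e$. We call these cosets vertices of \textbf{rank} $0$, $1$ and $2$ respectively. The vertex $hA_e$ has \textbf{type} $e$ and \textbf{label} $m_e$. The subgroups themselves span a cone $K$ over the barycentric subdivision of $\Gamma$, and the translates $hK$ are the \textbf{chambers}. In the Moussong metric, each triangle $(h,h\langle a\rangle,hA_e)$ is Euclidean, with respective angles
\[
\frac\pi2-\frac{\pi}{2m_e},\qquad\frac\pi2,\qquad\frac{\pi}{2m_e}.
\]
By Charney--Davis \cite{CD}, the complex $D_\Gamma$ is CAT(0), and $A_\Gamma$ has cohomological dimension at most $2$. In particular $A_\Gamma$ is torsion-free. Every element acts either elliptically or hyperbolically \cite[II.6]{BH}. The stabiliser of a point other than a rank~$2$ vertex is either trivial or generated by a generator.

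The \textbf{standard tree} of a generator $x$ is $T_x=\Fix(x)$.

\begin{lem}[{\cite[Section~4]{MP}, \cite[Section~2]{HMS}; see also \cite[Section~2]{MV}}]\label{lem:trees}
Let $\Gamma$ be two-dimensional, and let $x$ be a conjugate of a vertex $a$.
\begin{enumerate}
\item $T_x$ is a convex subtree of $D_\Gamma$, and $\Fix(x^k)=T_x$ for all $k\neq0$.
\item Two distinct standard trees are disjoint or meet in a single rank $2$ vertex.
\item $C(x)=\langle x\rangle\times F$ with $F$ free. The group $F$ is non-abelian if $a$ has valence at least $2$, and is cyclic if $a$ has valence $1$ and its edge is labelled $2$.
\end{enumerate}
\end{lem}

We call $x$ \textbf{active} if $F$ is non-abelian. The tree $T_x$ determines $x$, which is the only element of height $1$ in its pointwise stabiliser. Hence $C(x^k)=C(x)=\Stab(T_x)$ for $k\neq0$. For an edge $e=\{a,b\}$, the standard trees through the vertex $A_e$ are the $A_e$-translates of $T_a$ and $T_b$. They form one orbit if $m_e$ is odd and two orbits if $m_e$ is even. If $m_e=2$, there are just two of them. Since $T_a\cap T_b$ is a point, a rank $2$ vertex is the only fixed point of its stabiliser.

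\topic{Centralisers.}
Call a torsion-free group \textbf{small} if it is virtually $\Z$ or virtually $\Z^2$. Such a group is $\Z$, $\Z^2$ or the Klein bottle group, so any two of its squares commute.

\begin{lem}[{\cite{BS}; see the proof of \cite[Lemma~3.5]{MV}}]\label{lem:dihedral}
Let $e$ be an edge labelled $m\geq3$. The centre of $A_e$ is infinite cyclic, and the central quotient is $\Z/2*\Z/m$ if $m$ is odd and $\Z*\Z/\tfrac m2$ if $m$ is even. Every non-central element has small centraliser in $A_e$.
\end{lem}

If $\Gamma$ is two-dimensional and $g$ is hyperbolic, then the minset of $g$ splits as $\mathcal T\times\mathbb R$, where $\mathcal T$ is a real tree, and $C(g)$ preserves this splitting \cite[Definition~2.8]{MV}. In large type, the following is known.

\begin{lem}\label{lem:exotic}
Let $\Gamma$ be of large type and let $g\in A_\Gamma$ be hyperbolic.
\begin{enumerate}
\item \cite[Lemma~2.9 and proof of Lemma~3.4]{MV} The group $C(g)$ is small or is isomorphic to the dihedral Artin group with label $4$.
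\item \cite[Theorem~D]{Vas-iso} Every non-abelian dihedral Artin subgroup of $A_\Gamma$ is conjugate into some $A_e$, or into $\langle b,abc\rangle$ for some $(3,3,3)$-triangle $\{a,b,c\}$. The latter group is a dihedral Artin group with label $4$.
\end{enumerate}
\end{lem}

\topic{Diagrams.}
A \textbf{diagram} is a surface $M$ glued from triangles, together with a map to $D_\Gamma$ that sends each triangle isomorphically to a triangle, and such that adjacent triangles have distinct images. The \textbf{curvature} of a vertex is $2\pi$ minus its total angle if it is interior, and $\pi$ minus its total angle otherwise. A vertex of curvature $0$ is \textbf{flat}. Interior vertices have non-positive curvature, since $D_\Gamma$ is CAT(0).

The star of an interior rank $0$ vertex is a \textbf{region}. A region $R$ maps into one chamber and determines a closed non-backtracking walk in $\Gamma$, whose length we denote by $\ell(R)$. The next lemma is read off from the angles of the triangles.

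\begin{lem}\label{lem:flat}
Let $\Gamma$ be tame and let $M$ be a diagram.
\begin{enumerate}
\item The centre of a region $R$ has curvature $\pi(2-\ell(R))$. If it is flat, then the walk of $R$ is a $(3,3,3)$-triangle.
\item A flat interior rank $1$ vertex lies in four triangles. If they belong to regions, then there are two such regions. These map into chambers $hK$ and $hs^kK$, with $s$ a vertex and $k\neq0$, and their walks pass through $s$ along the same two edges.
\end{enumerate}
\end{lem}

\section{A first-order characterisation of generators and dihedral subgroups}\label{sec:formulas}

Fix an integer $N\geq4$. All graphs in this section have labels at most $N$. For an element $z$ of a group, let $O(z)$ be the set of $k\in\{2,\dots,N\}$ such that $C(z)/Z(C(z))$ has an element of order exactly $k$. For $3\leq m\leq N$, set
\[
O_m=\{2\}\cup\{k\geq2: k\mid m\}\ \text{ for $m$ odd},\qquad O_m=\{k\geq2: k\mid\tfrac m2\}\ \text{ for $m$ even}.
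\]
These sets are non-empty and pairwise distinct. Centralisers and their centres are definable, so the following are first-order formulas in $z$.
\begin{itemize}
\item $\Lrg(z)$: we have $z\neq1$, and $C(z)$ has two elements whose squares do not commute.
\item $\Gen(z)$: $\Lrg(z)$ holds and $O(z)=\emptyset$.
\item $\Exo(z)$: there are $x,w\in C(z)$ such that $\Gen(x)$ holds, $x$ is not a square, $w$ is a product of three conjugates of $x$, and $w^2$ is central in $C(z)$.
\item $\Dih_m(z)$: $\Lrg(z)$ holds, $O(z)=O_m$ and, if $m=4$, then $\Exo(z)$ fails.
\end{itemize}
The main result of this section identifies the sets that they define.

\begin{prop}\label{prop:formulas}
Let $\Gamma$ be two-dimensional.
\begin{enumerate}
\item Non-trivial powers of active generators satisfy $\Gen$. If $v$ is a rank $2$ vertex with label $m\geq3$, then every non-trivial central element $z$ of $\Stab(v)$ satisfies $\Dih_m$, and $C(z)=\Stab(v)$.
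\item If $\Gamma$ is tame, then no other element satisfies $\Gen$ or $\Dih_m$.
\end{enumerate}
\end{prop}

We treat elliptic and hyperbolic elements separately.

\begin{lem}\label{lem:elliptic}
Let $\Gamma$ be two-dimensional and let $g\neq1$ be elliptic. Then $\Lrg(g)$ holds exactly in the following two cases:
\begin{itemize}
\item $g$ is a power of an active generator, and then $O(g)=\emptyset$;
\item $g$ is central in $\Stab(v)$ for a vertex $v$ with label $m\geq3$, and then $C(g)=\Stab(v)$ and $O(g)=O_m$.
\end{itemize}
\end{lem}

\begin{proof}
If $g$ fixes a point other than a rank $2$ vertex, then it is a power of a generator and Lemma~\ref{lem:trees} applies. Otherwise $\Fix(g)$, being convex, is a single rank $2$ vertex $v$, so $C(g)\leq\Stab(v)$. If $v$ is labelled $2$, this group is abelian. If not, Lemma~\ref{lem:dihedral} applies.

It remains to check that, for a label $m\geq3$, a non-trivial central element of $\Stab(v)$ fixes only $v$. If not, it would be a power of a generator $x\in\Stab(v)$. Then $x$ would be central in $\Stab(v)$, as $C(x^k)=C(x)$. This is false, since $x$ is conjugate in $\Stab(v)$ to one of two non-commuting elements that generate this group.
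\end{proof}

\begin{lem}\label{lem:hyperbolic}
Let $\Gamma$ be tame and let $g$ be hyperbolic. Then $C(g)$ is small, or is conjugate to $\langle b,abc\rangle$ for some $(3,3,3)$-triangle $\{a,b,c\}$.
\end{lem}

\begin{proof}
Write the minset of $g$ as $\mathcal T\times\mathbb R$. If $\mathcal T$ is bounded, then $C(g)$ fixes its circumcentre and so acts by translations on an axis of $g$. The image of this action is infinite cyclic, because orbits in $D_\Gamma$ are discrete. The kernel fixes a line pointwise, so it is cyclic. Hence $C(g)$ is small.

Assume that $\mathcal T$ is unbounded. Away from a neighbourhood of its boundary, whose size depends only on $\Gamma$, a flat strip in $D_\Gamma$ is a union of regions all of whose vertices are flat. Fix $L$ much larger than this size and than the diameter of $K$. Choose a point $q=(p,t)$ of the minset that lies in the interior of a triangle of $D_\Gamma$, and such that $p$ is the midpoint of a segment of $\mathcal T$ of length $2L$. After conjugating $g$, we may assume that $q\in K$.

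Let $h\in C(g)$. Since $\mathcal T$ is a tree, and $p$ and $hp$ are midpoints of segments of length $2L$, the segment $[p,hp]$ extends by $L$ at both ends. So there is a flat strip containing $q$, $gq$ and $hq$ at distance at least $L$ from its boundary. Join $q$ to $gq$ and to $hq$ by paths that stay far from the boundary of this strip and avoid rank $2$ vertices. By Lemma~\ref{lem:flat}, all the regions met by these paths have the same $(3,3,3)$-triangle $\tau_h$ as their walk, and consecutive chambers differ by a power of a vertex of $\tau_h$. The only chambers containing $q$, $gq$ and $hq$ are $K$, $gK$ and $hK$ respectively. Therefore $g,h\in A_{\tau_h}$.

If two of the triangles $\tau_h$ were distinct, then $g$ would lie in the parabolic subgroup of their intersection, and would be elliptic. So they all equal one triangle $\tau$, and $C(g)\leq A_\tau$. The element $g$ is not conjugate into any $A_e$, so it is hyperbolic on $D_\tau$. If $C(g)$ is not small, then Lemma~\ref{lem:exotic} applied to $A_\tau$ shows that, up to conjugation, $C(g)\leq E=\langle b,abc\rangle$. By Lemma~\ref{lem:dihedral} the element $g$ is central in $E$, so $C(g)=E$.
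\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
(1) By Lemma~\ref{lem:elliptic}, we only have to show that $\Exo(z)$ fails when $C(z)=A_e$ with $e=\{s,t\}$ labelled $4$. Suppose that $x,w$ witness $\Exo(z)$. The element $x$ is elliptic and satisfies $\Gen$, so it is a power of a generator. The exponent is odd, as $x$ is not a square. Thus $w$ has odd height. On the other hand, the centre of $A_e$ is generated by $(st)^2$, and the image of $w$ in $A_e/Z(A_e)=\langle s\rangle*\langle st\rangle\cong\Z*\Z/2$ has finite order. So $w$ is conjugate to a power of $st$ and has even height, a contradiction.

(2) Elliptic elements are covered by Lemma~\ref{lem:elliptic}, since the sets $O_m$ are distinct and non-empty. If $z$ is hyperbolic and $\Lrg(z)$ holds, then by Lemma~\ref{lem:hyperbolic} we may assume that $C(z)=\langle b,w\rangle$ with $w=abc$. In particular $O(z)=O_4$. The braid relations show that conjugation by $w$ exchanges $b$ and $aca^{-1}$, so $w^2$ is central in $C(z)$. The vertex $b$ is active and has height $1$, and $a,c$ are conjugate to $b$. Hence $b$ and $w$ witness $\Exo(z)$, and $z$ satisfies neither $\Gen$ nor any $\Dih_m$.
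\end{proof}

Edges labelled $2$ are detected by commutation, as in \cite[Section~4]{MV}.

\begin{lem}\label{lem:commute}
Let $\Gamma$ be two-dimensional, and let $x,y$ be non-trivial powers of generators with distinct standard trees $T,T'$. Then $x$ and $y$ commute if and only if $T\cap T'$ is a vertex $v$ labelled $2$. In that case, $C(x)\cap C(y)=\Stab(v)$.
\end{lem}

\begin{proof}
If the trees meet at a vertex $v$ labelled $2$, then $x,y$ lie in the abelian group $\Stab(v)$. Moreover $C(x)\cap C(y)$ preserves both trees, so it fixes $v$.

Conversely, suppose that $x$ and $y$ commute. Then $y$ preserves $T$ and fixes the projection to $T$ of any point of $T'$. So the trees meet at a vertex, and we may assume that this vertex is $A_e$ and that $x=a^k$ with $a\in e$. Suppose that $m_e\geq3$. The centraliser of $a^k$ in $A_e$ is small and contains $\langle a^2,\Delta_e^2\rangle\cong\Z^2$. Hence $y^{2n}=a^{2i}\Delta_e^{2j}$ for some $n\geq1$ and $i,j\in\Z$. By \eqref{eq:nu}, the vector $\nu(y^{2n})$ involves only one reflection, whereas $W_e$ contains at least three. So $j=0$, and then $T'=T_a=T$, a contradiction.
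\end{proof}

\section{Polygons of standard trees}\label{sec:polygons}

Throughout this section $\Gamma$ is tame.

\begin{defin}
A \textbf{polygon} is a cyclic sequence $T_1,\dots,T_n$ of $n\geq3$ distinct standard trees, such that consecutive trees meet, non-consecutive trees are disjoint, and the \textbf{corners} $v_i=T_i\cap T_{i+1}$ are pairwise distinct. Its \textbf{length} is $\sum_i(1-1/m_i)$, where $m_i$ is the label of $v_i$. It is \textbf{standard} if $T_i=hT_{a_i}$ for some $h\in A_\Gamma$ and some cycle $(a_1,\dots,a_n)$ of $\Gamma$.

For $0<\lambda\leq\infty$, let $\sim_\lambda$ be the smallest equivalence relation on the edges of $\Gamma$ for which any two edges of a cycle of length less than $\lambda$ are equivalent.
\end{defin}

Polygons need not be standard. We show that the other ones are accounted for by shorter cycles:

\begin{prop}\label{prop:polygon}
Let $P$ be a polygon of length $\lambda$. Either $P$ is standard, or $\lambda>2$ and the types of its corners are all $\sim_\lambda$-equivalent. In particular, $\lambda\geq2$.
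\end{prop}

The segments $[v_{i-1},v_i]\subset T_i$ form an embedded loop $\gamma$. By van Kampen's lemma, there is a diagram $M$ homeomorphic to a disc whose boundary maps homeomorphically onto $\gamma$. Since $\gamma$ contains no rank $0$ vertex, $M$ is a union of regions. We fix $P$, $\lambda$, $\gamma$ and $M$ for the rest of the section.

\begin{lem}\label{lem:GB}
Every region $R$ of $M$ satisfies $2\leq\ell(R)\leq\lambda$. If $\ell(R)=\lambda$, then each corner $v_i$ has angle $\pi/m_i$ in $M$, and every other vertex is flat, except possibly the centre of $R$.
\end{lem}

\begin{proof}
The two boundary edges at $v_i$ both lead to rank $1$ vertices, so $v_i$ lies in at least two triangles of $M$. Its curvature is therefore at most $\pi(1-1/m_i)$. The other boundary vertices have non-positive curvature, because each $[v_{i-1},v_i]$ is a geodesic. So do the interior vertices, which gives $\ell(R)\geq2$. The Gauss--Bonnet formula now yields
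\[
2\pi\leq\pi\lambda+\pi(2-\ell(R)),
\]
with equality only in the situation described in the statement.
\end{proof}

The case $\lambda=2$ requires some information about signs. The first lemma below is a special case of the known description of the shortest relations in dihedral Artin groups, and we include a direct proof. The second uses arrows between adjacent chambers, a device due to Vaskou \cite{Vas-aut}.

\begin{lem}\label{lem:signs}
Suppose that $s^{k_1}t^{k_2}s^{k_3}t^{k_4}s^{k_5}t^{k_6}=1$ in $\langle s,t\mid sts=tst\rangle$, with all $k_i\neq0$. Then no three cyclically consecutive exponents alternate in sign. In particular, the cyclic sequence $(k_i)$ changes sign at most twice.
\end{lem}

\begin{proof}
By symmetry, it is enough to consider $k_1,k_2,k_3$. Send $s$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $t$ to $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Comparing first rows in $s^{k_1}t^{k_2}s^{k_3}=t^{-k_6}s^{-k_5}t^{-k_4}$ gives
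\[
k_1k_2=k_4k_5,\qquad k_1+k_3-k_1k_2k_3=-k_5 .
\]
If $k_1,k_2,k_3$ alternate in sign, then the second equation gives $|k_5|>|k_1k_2|$, contradicting the first. So every maximal run of equal signs has at least two terms. There are then at most three sign changes, and their number is even.
\end{proof}

\begin{lem}\label{lem:length2}
If $\lambda=2$, then $M$ is a single region.
\end{lem}

\begin{proof}
Equality holds in Lemma~\ref{lem:GB} for every region. By Lemma~\ref{lem:flat}, the regions are $(3,3,3)$-triangles glued along full sides. We view $M$ as a disc tiled by these triangles, whose vertices are those of rank $2$. All labels in $M$ equal $3$, so $P$ has three corners. A corner lies in one region, any other boundary vertex in three, and an interior vertex in six.

Suppose that there is more than one region. Let $I$ be the number of interior vertices and $b$ the number of boundary sides. By Euler's formula, there are $2I+b-2$ regions. Exactly three regions have two boundary sides, namely those at the corners, and none has three. So $b-3$ regions have a boundary side, and $2I+1$ regions have none.

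Each interior side separates regions lying in chambers $hK$ and $hs^kK$ with $k\neq0$. Draw an arrow across it towards the chamber of greater height. A \textbf{switch} at a vertex $u$ is a region containing $u$ whose two sides at $u$ are interior, with arrows that both point in or both point out. A region with three interior sides is a switch at one of its vertices at least. So there are at least $2I+1$ switches, counted with their vertices.

Going around an interior vertex gives a relation as in Lemma~\ref{lem:signs}, and the switches at this vertex correspond to the sign changes. So there are at most two. There is no switch at a corner. At any other boundary vertex, the three regions lie in chambers $hK$, $hs^pK$ and $hs^pt^qK$. The two boundary sides contain $h\langle t\rangle$ and $hs^pt^q\langle s\rangle$, and they lie in the same standard tree. This means that
\[
s^pt^qst^{-q}s^{-p}t^{-1}=1 .
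\]
If $p$ and $q$ had opposite signs, then one of $(p,q,1)$ and $(1,-q,-p)$ would alternate, contradicting Lemma~\ref{lem:signs}. So there is no switch at this vertex either. In total there are at most $2I$ switches, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polygon}]
If $M$ is a single region, then its walk is a cycle, since $\gamma$ is embedded. Each of its rank $2$ vertices has angle less than $\pi$, and so is a corner. Thus $P$ is standard. We now assume that there are several regions, so that $\lambda>2$ by Lemmas~\ref{lem:GB} and~\ref{lem:length2}.

We claim that the walk of every region $R$, viewed as a $1$-chain modulo $2$, is a sum of cycles of length less than $\lambda$. Modulo $2$, a closed walk is a sum of edge-disjoint cycles that are no longer than the walk. This proves the claim if $\ell(R)<\lambda$. Suppose that $\ell(R)=\lambda$. By Lemma~\ref{lem:GB}, all rank $1$ vertices and the centres of all other regions are flat. The region $R$ shares an edge with another region $R'$. The rank $1$ endpoint of this edge is interior, because a flat rank $1$ vertex of the boundary lies in only one region. By Lemma~\ref{lem:flat}, the walk of $R'$ is a $(3,3,3)$-triangle that contains two consecutive edges of the walk of $R$. So, modulo $2$, the walk of $R$ is the sum of this triangle, of length $2<\lambda$, and a closed walk of length $\lambda-2/3$. The claim follows.

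Summing over the regions, we obtain an equality of $1$-chains modulo $2$
\[
\gamma=\sum_j h_jc_j ,
\]
where $h_j\in A_\Gamma$ and each $c_j$ is a cycle of $\Gamma$ of length less than $\lambda$, viewed inside $K$. Give each edge of $D_\Gamma$ that occurs here the type of its rank $2$ endpoint. The types occurring in a given term lie in one $\sim_\lambda$-class. Grouping the terms by class therefore writes $\gamma$ as a sum of $1$-cycles with no edge in common. As $\gamma$ is an embedded circle, only one of these is non-zero. Hence all the types along $\gamma$ are $\sim_\lambda$-equivalent.
\end{proof}

\section{A classification up to elementary equivalence}\label{sec:proof}

In this section $\Gamma$ is tame and $\Lambda$ is a presentation graph with $A_\Lambda\equiv A_\Gamma$. We use the formulas of Section~\ref{sec:formulas}, with $N\geq4$ bounding the labels of both graphs. We first show that $\Lambda$ is tame, then copy each core into the Deligne complex of the other group, and finally compare the Coxeter groups.

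\topic{Recognising tame graphs.}
We start with the dimension.

\begin{lem}\label{lem:dimension}
The graph $\Lambda$ is two-dimensional.
\end{lem}

\begin{proof}
The group $W_\Lambda$ is virtually torsion-free, so there is an odd prime $p$ such that it has no element of order $p$. Consider the following sentence: \emph{for all pairwise commuting $x,y,z$, there is a non-zero $(i,j,k)\in\{0,\dots,p-1\}^3$ such that $x^iy^jz^k$ is a $p$-th power.} It holds in $A_\Gamma$, whose finitely generated abelian subgroups are free of rank at most $2$. So it holds in $A_\Lambda$.

Suppose that $\{a,b,c\}$ is a spherical triangle of $\Lambda$. The elements $x=a^2$, $y=\Delta_{\{a,b\}}^2$ and $z=\Delta_{\{a,b,c\}}^2$ commute pairwise. If $x^iy^jz^k=u^p$, then $\bar u=1$ by the choice of $p$, so $i\nu(x)+j\nu(y)+k\nu(z)$ is divisible by $p$. By \eqref{eq:nu}, the coefficients of $\epsilon_c,\epsilon_b,\epsilon_a$ in this vector are $2k$, $2(j+k)$ and $2(i+j+k)$. So $p$ divides $i$, $j$ and $k$, contradicting the sentence.
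\end{proof}

\begin{lem}\label{lem:tame}
The graph $\Lambda$ is tame.
\end{lem}

\begin{proof}
Otherwise $\Lambda$ has a cycle of length $2$ whose labels $m_1,\dots,m_n$ include a $2$. Its vertices are active. By Proposition~\ref{prop:formulas}(1), the group $A_\Lambda$ satisfies the following sentence: \emph{there are $x_1,\dots,x_n$ satisfying $\Gen$, with pairwise distinct centralisers, such that $x_i$ and $x_{i+1}$ commute if $m_i=2$, and both commute with some element satisfying $\Dih_{m_i}$ if $m_i\geq3$.} Indices are taken modulo $n$.

Apply this sentence in $A_\Gamma$. Proposition~\ref{prop:formulas} and Lemma~\ref{lem:commute} give distinct standard trees $T_1,\dots,T_n$ of $D_\Gamma$ such that $T_i\cap T_{i+1}$ is a vertex $v_i$ labelled $m_i$. We check that they form a polygon, using that a vertex labelled $2$ lies on only two standard trees. If $n=3$ and two of the $v_i$ coincide, then all three trees pass through this point, so all the $v_i$ coincide. This is impossible, as one of them is labelled $2$. If $n=4$, then all labels are $2$ and the $v_i$ are distinct. If two opposite trees met, then together with a third tree they would form a polygon of length less than $2$, contradicting Proposition~\ref{prop:polygon}.

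We thus have a polygon of length $2$ in $D_\Gamma$, which is standard by Proposition~\ref{prop:polygon}. So $\Gamma$ has a cycle of length $2$ containing a label $2$, a contradiction.
\end{proof}

From now on, $\Gamma$ and $\Lambda$ play symmetric roles.

\topic{Copying the cores.}
The next definition records everything that we retain from the elementary equivalence.

\begin{defin}\label{def:marking}
A \textbf{marking} of $\Gamma^\circ$ in $D_\Lambda$ assigns a standard tree $f(a)$ to each vertex $a$ of $\Gamma^\circ$, and a rank $2$ vertex $f(e)$ to each edge $e$ of $\Gamma^\circ$, in such a way that:
\begin{enumerate}
\item[(M1)] for $e=\{a,b\}$, the trees $f(a)$ and $f(b)$ are distinct and contain $f(e)$;
\item[(M2)] the map $\beta$ sending $e$ to the type of $f(e)$ is a label-preserving bijection from the edges of $\Gamma^\circ$ to the edges of $\Lambda^\circ$;
\item[(M3)] if $e=\{a,b\}$ has even label, then $f(a)$ and $f(b)$ lie in different orbits of $\Stab(f(e))$;
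\item[(M4)] if $a\neq b$ are non-adjacent vertices of valence at least $2$, then $f(a)$ and $f(b)$ are disjoint.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem:marking}
There exist markings of $\Gamma^\circ$ in $D_\Lambda$ and of $\Lambda^\circ$ in $D_\Gamma$.
\end{lem}

\begin{proof}
Take a variable $x_a$ for each vertex $a$ of $\Gamma^\circ$ that is active in $A_\Gamma$, and a variable $z_e$ for each edge with $m_e\geq3$. Both ends of an edge of $\Gamma^\circ$ labelled $2$ are active. Set $H_e=C(z_e)$ if $m_e\geq3$, and $H_e=C(x_a)\cap C(x_b)$ if $e=\{a,b\}$ is an edge of $\Gamma^\circ$ labelled $2$. Consider the following first-order conditions, in which $a$ and $b$ range over distinct active vertices of $\Gamma^\circ$:
\begin{enumerate}
\item[(i)] $\Gen(x_a)$ and $\Dih_{m_e}(z_e)$ hold, and $C(x_a)\neq C(x_b)$;
\item[(ii)] $x_a\in H_e$ whenever $a\in e$;
\item[(iii)] the subgroups $H_e$ are pairwise non-conjugate;
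\item[(iv)] if $e=\{a,b\}$ has even label, then $C(x_a)$ and $C(x_b)$ are not conjugate under $H_e$;
\item[(v)] if $a,b$ are non-adjacent, then $x_a$ and $x_b$ do not commute, and no element satisfying one of the formulas $\Dih_m$ commutes with both.
\end{enumerate}

These conditions hold in $A_\Gamma$ for $x_a=a$ and $z_e=\Delta_e^2$. Indeed, $H_e=A_e$ by Proposition~\ref{prop:formulas} and Lemma~\ref{lem:commute}. Condition (iii) holds because $A_e$ fixes only one point, and (iv) holds because $T_a$ and $T_b$ lie in different $A_e$-orbits. For (v), non-adjacent vertices generate an infinite subgroup of $W_\Gamma$, so they neither commute nor fix a common rank $2$ vertex, and Proposition~\ref{prop:formulas}(2) applies.

The conditions therefore have a solution in $A_\Lambda$. Since $\Lambda$ is tame, Proposition~\ref{prop:formulas} shows that each $x_a$ is a power of an active generator, and we set $f(a)=\Fix(x_a)$. By the same proposition and Lemma~\ref{lem:commute}, each $H_e$ is the stabiliser of a unique vertex $f(e)$, whose label is $m_e$. The type of $f(e)$ is an edge of $\Lambda^\circ$. This is clear if $m_e\geq3$. If $m_e=2$, it holds because both trees through $f(e)$ belong to active generators, so neither end of this edge has valence $1$. By (iii), $\beta$ is injective. The symmetric construction injects the edges of $\Lambda^\circ$ into those of $\Gamma^\circ$, so $\beta$ is bijective.

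For active vertices, (M1), (M3) and (M4) follow from (i), (ii), (iv) and (v). An inactive vertex $a$ of $\Gamma^\circ$ lies on a single edge $e$, so we can choose $f(a)$ among the trees through $f(e)$ so that (M1) and (M3) hold.
\end{proof}

Fix a marking $f$ of $\Gamma^\circ$ with edge bijection $\beta$, and a marking of $\Lambda^\circ$ with edge bijection $\beta'$. We do not assume any relation between them. Every cycle of a graph lies in its core, so we regard $\sim_\lambda$ as a relation on the edges of the core. The classes of $\sim_\infty$ are the edge sets of the \textbf{blocks}, that is, of the maximal $2$-connected subgraphs and the bridges. Blocks are induced subgraphs.

Call a cycle $c$ \textbf{essential} if its edges are not all $\sim_{\ell(c)}$-equivalent. By induction on length, $\sim_\lambda$ is generated by the essential cycles of length less than $\lambda$. An essential cycle has no chord. Indeed, every edge has length in $[1/2,1)$, so a chord splits a cycle into two strictly shorter cycles that share an edge. By (M1), (M2) and (M4), the marking therefore sends an essential cycle $c$ to a polygon $f(c)$ of the same length.

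\begin{lem}\label{lem:essential}
For every $\lambda$, the map $\beta$ induces a bijection between the $\sim_\lambda$-classes of $\Gamma^\circ$ and those of $\Lambda^\circ$. Moreover, $f(c)$ is standard for every essential cycle $c$.
\end{lem}

\begin{proof}
Let $c$ be essential with $\ell(c)<\lambda$. By Proposition~\ref{prop:polygon}, the edges of $\beta(c)$ form a cycle of length $\ell(c)$ or are all $\sim_{\ell(c)}$-equivalent. In both cases they are $\sim_\lambda$-equivalent. So $\beta$ induces a map on $\sim_\lambda$-classes, which is surjective because $\beta$ is. The same holds for $\beta'$. The two finite sets of classes thus have the same cardinality, and both induced maps are bijections.

Now let $c$ be any essential cycle and take $\lambda=\ell(c)$. The edges of $c$ meet at least two $\sim_\lambda$-classes, hence so do the edges of $\beta(c)$. By Proposition~\ref{prop:polygon}, the polygon $f(c)$ is standard.
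\end{proof}

\topic{Rebuilding the Coxeter group.}
For a vertex $a$ of $\Gamma^\circ$, let $\varphi(a)\in W_\Lambda$ be the image of the generator whose standard tree is $f(a)$. For an edge $e=\{a,b\}$, the reflections $\varphi(a)$ and $\varphi(b)$ lie in a dihedral group of order $2m_e$. We thus obtain a homomorphism $\varphi\colon W_{\Gamma^\circ}\to W_\Lambda$.

By (M1) and (M3), each end of $\beta(e)$ is conjugate to $\varphi(a)$ or to $\varphi(b)$. So $\varphi$ induces a surjection $\varphi_*$ from the odd components of $\Gamma^\circ$ to those of $\Lambda^\circ$. By symmetry there is a surjection in the other direction, so $\varphi_*$ is a bijection. By Lemma~\ref{lem:essential} with $\lambda=\infty$, we also have a bijection $B\mapsto\beta(B)$ between blocks. The odd components meeting $\beta(B)$ are the images under $\varphi_*$ of those meeting $B$.

\begin{lem}\label{lem:blocks}
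For every block $B$ of $\Gamma^\circ$, there is an isomorphism $\theta_B\colon W_B\to W_{\beta(B)}$ that sends each edge to a $W_{\beta(B)}$-conjugate of an edge, and each vertex $a$ to a $W_\Lambda$-conjugate of $\varphi(a)$.
\end{lem}

\begin{proof}
If $B$ is a bridge, then $\beta(B)$ is a bridge with the same label. By (M3), one of the two graph isomorphisms between them has the required property.

Assume that $B$ is not a bridge. Its essential cycles cover it, and any two of them are connected by a chain of essential cycles in which consecutive ones share an edge. For each essential cycle $c$ of $B$, Lemma~\ref{lem:essential} provides $h_c\in A_\Lambda$ such that $f(c)$ is the $h_c$-translate of the polygon of the cycle $\beta(c)\subset\beta(B)$. Translating $f$ changes $\varphi$ only by a conjugation, so we may assume that $h_{c_0}=1$ for some $c_0$. If $c$ and $c'$ share an edge $e$, then $h_cA_{\beta(e)}=f(e)=h_{c'}A_{\beta(e)}$, that is,
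\begin{equation}\label{eq:chain}
h_{c'}\in h_cA_{\beta(e)} .
\end{equation}
It follows that every $h_c$ lies in $A_{\beta(B)}$. So $H=\varphi(W_B)$ is contained in $W_{\beta(B)}$, and $\varphi$ sends each edge of $B$ to a $W_{\beta(B)}$-conjugate of an edge.

We show that $H=W_{\beta(B)}$. The group $H$ contains the conjugates by $\bar h_c$ of all the vertices of $\beta(c)$. Hence, if $\bar h_c\in H$, then $H$ contains these vertices themselves. By \eqref{eq:chain}, it then contains $\bar h_{c'}$ for every essential $c'$ sharing an edge with $c$. Starting from $c_0$, we find that $H$ contains every vertex of $\beta(B)$.

We have constructed a surjection $\theta_B\colon W_B\to W_{\beta(B)}$. By symmetry, there is a surjection $W_{B'}\to W_{\beta'(B')}$ for every block $B'$ of $\Lambda^\circ$ that is not a bridge. The map $\beta'\beta$ permutes the finitely many blocks of $\Gamma^\circ$ that are not bridges. Composing these surjections along the orbit of $B$ gives a surjective endomorphism of $W_B$ whose first factor is $\theta_B$. Coxeter groups are finitely generated and linear, hence residually finite, hence Hopfian. So $\theta_B$ is injective.
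\end{proof}

The isomorphisms $\theta_B$ need not agree at separating vertices. The following elementary observation allows us to assemble them nonetheless. Compare with \cite{JMS}, where a version of the twist conjecture for Artin groups is reduced to graphs without separating vertices.

\begin{lem}\label{lem:glue}
Let $\Omega$ be a presentation graph without isolated vertices. For each block $B$ and each odd component $\kappa$ meeting $B$, choose an element $r_{B,\kappa}$ that is conjugate in $W_B$ to a vertex of $B\cap\kappa$. Let $\widehat W$ be the quotient of the free product of the groups $W_B$ by all the relations $r_{B,\kappa}=r_{B',\kappa}$. Then there is an isomorphism $\widehat W\to W_\Omega$ that is induced on each $W_B$ by a conjugate of the inclusion.
\end{lem}

\begin{proof}
We argue by induction on the number of blocks. Choose a block $B$ that meets the union $\Omega_1$ of the other blocks in at most one vertex. An embedded path between two vertices of $B$ stays in $B$, and the same holds for $\Omega_1$. So the odd components of $B$ and of $\Omega_1$ are the traces of those of $\Omega$. Let $\widehat W_1\cong W_{\Omega_1}$ be given by the induction hypothesis. If $B$ and $\Omega_1$ are disjoint, then $\widehat W=\widehat W_1*W_B$ and we are done.

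Otherwise they share a vertex $a$, and only the odd component of $a$ meets both. Then $\widehat W$ is the amalgam of $W_{\Omega_1}$ and $W_B$ that identifies a conjugate of $a$ in the first group with a conjugate of $a$ in the second. After an inner automorphism of each factor, this is $W_{\Omega_1}*_{\langle a\rangle}W_B=W_\Omega$.
\end{proof}

All the ingredients for the main results are now in place.

\begin{proof}[Proof of Theorem~B]
The graph $\Lambda$ is tame by Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:glue} to $\Gamma^\circ$, taking for $r_{B,\kappa}$ any vertex of $B\cap\kappa$. Apply it also to $\Lambda^\circ$, with the elements
\[
r_{\beta(B),\varphi_*(\kappa)}=\theta_B(r_{B,\kappa}),
\]
which are allowed by Lemma~\ref{lem:blocks}. The correspondences between blocks and between odd components are bijections that preserve incidence. So the maps $\theta_B$ identify the two groups $\widehat W$. We obtain an isomorphism $W_{\Gamma^\circ}\to W_{\Lambda^\circ}$ that agrees with each $\theta_B$ up to conjugation. It therefore sends vertices to conjugates of vertices and edges to conjugates of edges. By Theorem~\ref{thm:twist}(2), the cores are twist-equivalent. The last assertion follows from Theorem~\ref{thm:twist}(1).
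\end{proof}

\begin{proof}[Proof of Theorem~A]
Both graphs are tame and equal to their cores. So (1) implies (3) by Theorem~B, and (3) implies (2) by Theorem~\ref{thm:twist}(1). Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~C]
Twists preserve labels, so (1) follows from Theorem~B, as does the direct implication in (2). For the converse, we use Sela's theorem that $G*H\equiv G*H*F$ for all non-trivial groups $G,H$, not both of order $2$, and every finitely generated free group $F$ \cite[Theorem~7.2]{Sel10}. The group $A_\Gamma$ is the free product of $A_{\Gamma^\circ}$ and a free group. As $\Gamma$ is disconnected, $A_\Gamma$ is elementarily equivalent to $F_2$, to $A_{\Gamma^\circ}*\Z$ or to $A_{\Gamma^\circ}$, according to whether $\Gamma^\circ$ has no, one or several connected components. The same holds for $\Lambda$, and we conclude by Theorem~\ref{thm:twist}(1).
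\end{proof}

\begin{rem}
A graph has only finitely many twist-equivalent graphs, so elementary equivalence is decidable among the Artin groups of tame graphs that are equal to their cores. Two matters are not settled here. First, we do not determine in general whether the vertices deleted in forming the core affect the theory. For instance, we do not compare $A_\Gamma$ with $A_\Gamma*\Z$ for connected $\Gamma$ (see \cite{AF} for their $\forall\exists$-theories). Second, our method does not cover triangles with labels $(2,4,4)$ or $(2,3,6)$, whose Artin groups contain further non-parabolic dihedral subgroups \cite[Theorem~D]{Vas-iso}.
\end{rem}

\begin{thebibliography}{BMMN02}

\bibitem[AF22]{AF} S.~Andr\'e and J.~Fruchter, \emph{Formal solutions and the first-order theory of acylindrically hyperbolic groups}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 1012--1072.

\bibitem[BMV24]{BMV} M.~Blufstein, A.~Martin and N.~Vaskou, \emph{Homomorphisms between XL-type Artin groups}, arXiv:2410.19091.

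\bibitem[BMMN02]{BMMN} N.~Brady, J.~McCammond, B.~M\"uhlherr and W.~Neumann, \emph{Rigidity of Coxeter groups and Artin groups}, Geom. Dedicata \textbf{94} (2002), 91--109.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BS72]{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[CKN21]{CKN} M.~Casals-Ruiz, I.~Kazachkov and J.~de la Nuez Gonz\'alez, \emph{On the elementary theory of graph products of groups}, arXiv:2106.03782.

\bibitem[CPP25]{CPP} A.~Cassella, Gianluca Paolini and Giovanni Paolini, \emph{First-order aspects of Artin groups}, arXiv:2507.21575.

\bibitem[CD95]{CD} R.~Charney and M.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

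\bibitem[Cri05]{Cri} J.~Crisp, \emph{Automorphisms and abstract commensurators of 2-dimensional Artin groups}, Geom. Topol. \textbf{9} (2005), 1381--1441.

\bibitem[Fio26]{Fio} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem[HMS24]{HMS} M.~Hagen, A.~Martin and A.~Sisto, \emph{Extra-large type Artin groups are hierarchically hyperbolic}, Math. Ann. \textbf{388} (2024), 867--938.

\bibitem[HOV24]{HOV} J.~Huang, D.~Osajda and N.~Vaskou, \emph{Rigidity and classification results for large-type Artin groups}, arXiv:2407.19940.

\bibitem[JMS25]{JMS} O.~Jones, G.~Mangioni and G.~Sartori, \emph{A combination theorem for the twist conjecture for Artin groups}, arXiv:2507.13971.

\bibitem[KPV17]{KPV} A.~Kabiraj, T.~V.~H.~Prathamesh and R.~Vyas, \emph{Elementary equivalence in Artin groups of finite type}, arXiv:1707.08353.

\bibitem[KM06]{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra \textbf{302} (2006), 451--552.

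\bibitem[MP22]{MP} A.~Martin and P.~Przytycki, \emph{Acylindrical actions for two-dimensional Artin groups of hyperbolic type}, Int. Math. Res. Not. (2022), no.~17, 13099--13127.

\bibitem[MV23]{MV} A.~Martin and N.~Vaskou, \emph{Characterising large-type Artin groups}, arXiv:2305.05702.

\bibitem[MW02]{MW} B.~M\"uhlherr and R.~Weidmann, \emph{Rigidity of skew-angled Coxeter groups}, Adv. Geom. \textbf{2} (2002), 391--415.

\bibitem[Sar26]{Sar} G.~Sartori, \emph{Isomorphism invariance of the girth of Artin groups}, arXiv:2601.05078.

\bibitem[Sel06]{Sel06} Z.~Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. \textbf{16} (2006), 707--730.

\bibitem[Sel10]{Sel10} Z.~Sela, \emph{Diophantine geometry over groups X: the elementary theory of free products of groups}, arXiv:1012.0044.

\bibitem[vdL83]{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

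\bibitem[Vas22]{Vas-iso} N.~Vaskou, \emph{The isomorphism problem for large-type Artin groups}, arXiv:2201.08329.

\bibitem[Vas23]{Vas-aut} N.~Vaskou, \emph{Automorphisms of large-type free-of-infinity Artin groups}, arXiv:2304.06666.

\end{thebibliography}

\end{document}
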